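\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\modd}{mod}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
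\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Ho}[1]{\mathbf{H}_{#1}}

\title{Stability conditions and length functions for Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Qiu's theorem that, for a Dynkin quiver $Q$, the stability conditions on the bounded derived category $\D(Q)$ form a simply connected space. We squeeze the phases of one fixed object by moving the real part of the central charge along line segments. The suitable end points form a convex set, and the length function of a tilted heart provides one of them. The argument kills all homotopy groups at once, so it also recovers the contractibility proved by Qiu and Woolf. It applies whenever all hearts are finite, in particular to the Calabi-Yau-$N$ categories of $Q$.

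\vskip .3cm
\noindent{\it Key words:} stability conditions, Dynkin quivers, finite hearts, simple connectedness, contractibility
\end{abstract}

\section{Introduction}
\subsection{Overall}
Bridgeland \cite{B} attached to a triangulated category $\D$ a complex manifold $\Stab(\D)$ of stability conditions. Central charges give local coordinates on it, but its global topology is harder to reach. A basic case is the bounded derived category $\D(Q)$ of a Dynkin quiver $Q$, for which Qiu \cite[\S~4]{Q} proved that
\[
    \Stab(Q)=\Stab(\D(Q))\quad\text{is simply connected.}
\]
In \cite[\S~5]{Q} he obtained the same conclusion for the principal component in the Calabi-Yau-$N$ case, provided that the braid group acts faithfully.

The earlier proofs cut the space into cells, one for each heart, and study how the cells fit together. Qiu uses Woolf's description \cite{W} of their boundaries to push loops into the exchange graph, which is connected by Keller-Vossieck \cite{KV}. He then decomposes loops into squares and pentagons, with the help of Auslander-Reiten theory, and contracts these. Qiu-Woolf \cite{QW} strengthened the result to contractibility. They show that the cells give a regular, totally normal CW-cellular stratification, and then work with the poset of strata. The generalizations in \cite{BPP,PSZ,AMY} rely on their method.

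We will not need to know how the cells fit together. Fix a heart and let $G$ be the direct sum of its simples. The stability conditions for which all Harder-Narasimhan phases of $G$ lie in $(0,1)$ form a convex set. If the phases only lie in $(0,k+1)$, for an integer $k\geq1$, then we can move them into $(\frac12,k+\frac12)$ by changing nothing but the real part of the central charge. Indeed, minus the length function of a suitable tilted heart is such a real part. The possible choices form a convex set, so a partition of unity makes the move continuous in families. After $k$ moves, each followed by a rotation, the phases lie in $(0,1)$.

Besides Bridgeland's foundational results and the existence of tilts, the proof for $\D(Q)$ uses only that this category has finitely many indecomposables up to shift. Connectedness is part of the conclusion.

Several ingredients come from earlier work. Bayer-Bridgeland \cite{BB} contract a space of stability conditions on a K3 surface by a flow that narrows the phases of a fixed object. Ishii-Ueda-Uehara \cite{IUU} and Bapat-Deopurkar-Licata \cite{BDL} prove connectedness in Calabi-Yau-$2$ cases by simplifying objects with spherical twists. Closest to our algebraic step are Hara-Wemyss \cite{HW}, who reduce the homological width of an object without negative self-extensions, and Pauksztello-Saor\'in-Zvonareva \cite{PSZ}, who tilt one heart towards another. The convexity of the fibres obtained by fixing the heart and the imaginary part of the central charge is studied in general by Li \cite{L}, and Lemma~\ref{lem:cont} belongs to that circle of ideas. Our contribution is to recast width reduction as a non-empty convex condition on the real part (Lemma~\ref{lem:key}), which turns it into a homotopy. The conclusions for Dynkin quivers are known; what is offered here is the proof.

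\subsection{Contents}
The standard facts that we use are listed in \S~\ref{sec:pre}.

In \S~\ref{sec:squeeze}, we prove (Theorem~\ref{thm:general}) that $\Stab(\D)$ is contractible if all hearts in $\D$ are finite.

In \S~\ref{sec:Q}, we check this hypothesis for $\D(Q)$ and obtain the main result (Theorem~\ref{thm:main}).

In \S~\ref{sec:CY}, we deduce the Calabi-Yau-$N$ case (Corollary~\ref{cor:CY}), with no assumption on the braid group action. There, and only there, the finiteness of hearts is quoted from \cite{AMY} rather than proved.

\section{Preliminaries}\label{sec:pre}
\subsection{Dynkin quivers}\label{sec:dynkin}
Let $\kk$ be a field and $Q$ a \emph{Dynkin quiver}, i.e.\ any orientation of a diagram of type $A$, $D$ or $E$. The category $\D(Q)=\D^b(\modd\kk Q)$ has finite dimensional $\Hom$-spaces. As $\kk Q$ is hereditary, each object is a finite direct sum of shifts of indecomposable modules (cf.\ \cite{H}). By Gabriel's theorem \cite{G}, there are only finitely many such modules up to isomorphism.

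\subsection{Hearts and tilting}\label{sec:hearts}
By a \emph{heart} in a triangulated category $\D$ we mean the heart $\h$ of a bounded t-structure. It is abelian, and closed under extensions and direct summands in $\D$. Each $X\in\D$ has a finite filtration with factors $\Ho{j}(X)[j]$, in decreasing order of $j$, where $\Ho{j}(X)\in\h$ is its $j$-th \emph{homology}. The following are immediate from the axioms of a t-structure.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\Hom(E,F[-k])=0$ for $E,F\in\h$ and $k\geq1$.
\item\label{H2} If $\Ho{j}(X)=0$ for $j<0$ and $\Ho{j}(Y)=0$ for $j>0$, then
$\Hom(X,Y)\cong\Hom(\Ho{0}(X),\Ho{0}(Y))$.
\item\label{H3} If one heart is contained in another, then they are equal.
\end{enumerate}
A heart $\h$ is \emph{finite} if it has finitely many simples up to isomorphism and all its objects have finite length. The simples then form a basis of the Grothendieck group $\K(\D)=\K(\h)$. Hence length extends to a homomorphism
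\[
    \ell_{\h}\colon\K(\D)\to\ZZ,
\]
the \emph{length function}, which is positive on all non-zero objects of $\h$.

A \emph{torsion pair} $(\cT,\cF)$ in $\h$ consists of full subcategories with $\Hom(\cT,\cF)=0$, such that each object of $\h$ has a subobject in $\cT$ with quotient in $\cF$. Each of the two is the $\Hom$-orthogonal of the other in $\h$. If $\h$ is finite, then any full additive subcategory $\cT$ closed under quotients and extensions is part of a torsion pair $(\cT,\cF)$, because each object has a largest subobject in $\cT$. By \cite[Proposition~I.2.1]{HRS}, the \emph{tilt} $\langle\cF[1],\cT\rangle$ is again a heart, where $\langle-\rangle$ denotes extension closure.

\subsection{Stability conditions}\label{sec:SC}
We follow \cite{B}. A \emph{stability condition} $\sigma=(Z_\sigma,\cP_\sigma)$ on $\D$ consists of a homomorphism $Z_\sigma\colon\K(\D)\to\CC$, the \emph{central charge}, and full additive subcategories $\cP_\sigma(\varphi)$ of \emph{semistable} objects of phase $\varphi\in\RR$. One requires that $Z_\sigma$ maps the non-zero objects of $\cP_\sigma(\varphi)$ to $\RR_{>0}e^{\ii\pi\varphi}$, that $\cP_\sigma(\varphi+1)=\cP_\sigma(\varphi)[1]$, and that there are no non-zero maps from larger to smaller phase. One also requires each non-zero object $E$ to have a finite \emph{Harder-Narasimhan (HN) filtration}, with semistable factors of strictly decreasing phases. The largest and smallest of these phases are denoted by $\varphi^\pm_\sigma(E)$.

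For an interval $I$, let $\cP_\sigma(I)$ consist of the objects all of whose HN-factors have phases in $I$. Each $\cP_\sigma(a,a+1]$ is a heart, and $\cP_\sigma(0,1]$ is called \emph{the heart of $\sigma$}. A non-zero object $E$ of $\cP_\sigma(a,a+1]$ has a \emph{phase} $\frac1\pi\arg Z_\sigma(E)\in(a,a+1]$. Inside this heart, we have:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\varphi^+_\sigma(E)$ is the largest phase of a non-zero subobject of $E$, and $\varphi^-_\sigma(E)$ is the smallest phase of a non-zero quotient of $E$.
\item\label{S2} $(\cP_\sigma(c,a+1],\cP_\sigma(a,c])$ is a torsion pair, for $a<c<a+1$.
\end{enumerate}

\begin{proposition}[{\cite[Propositions~2.4 and~5.3]{B}}]\label{pp:B}
Let $\h$ be a finite heart. Then $\sigma\mapsto Z_\sigma$ is a bijection from the stability conditions with heart $\h$ to the \emph{stability functions} on $\h$, i.e.\ the homomorphisms $\K(\D)\to\CC$ that send all non-zero objects of $\h$ into $\{z\mid\im z>0\}\cup\RR_{<0}$.
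\end{proposition}

Suppose that $\K(\D)$ is free of finite rank and choose a norm on $\K(\D)\otimes\RR$. One says that $\sigma$ has the \emph{support property} if there is a constant $c$ with $\|[E]\|\leq c\,|Z_\sigma(E)|$ for all semistable $E$. This implies local finiteness in the sense of \cite{B}.

The support property is automatic when the heart $\h$ of $\sigma$ is finite. Indeed, the central charges of the finitely many simples lie in a common open half-plane, so some $\RR$-linear map $\lambda\colon\CC\to\RR$ is at least $1$ on each of them. Then $\ell_{\h}(E)\leq\lambda(Z_\sigma(E))$ for all $E\in\h$, and $\ell_{\h}(E)$ is the $1$-norm of $[E]$ in the basis of simples. So for the categories considered below, the usual definitions of $\Stab(\D)$ all agree, and every stability condition belongs to it.

\begin{theorem}[{\cite[Theorem~1.2 and \S\S~6--8]{B}}]\label{thm:B}
The space $\Stab(\D)$ is metrizable, and the functions $\sigma\mapsto\varphi^\pm_\sigma(E)$ are continuous for each $E\neq0$. The map
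\[
    \Stab(\D)\to\Hom(\K(\D),\CC),\qquad\sigma\mapsto Z_\sigma,
\]
is a local homeomorphism at each stability condition with the support property.
\end{theorem}

Finally, $\RR$ acts continuously on $\Stab(\D)$ by \emph{rotation}: $t\in\RR$ multiplies the central charge by $e^{\ii\pi t}$ and adds $t$ to all phases. In particular, rotating a map into $\Stab(\D)$ does not change its homotopy class.

\section{The squeezing homotopy}\label{sec:squeeze}
In this section, $\D$ is any non-zero triangulated category with the following property.

\begin{ass}\label{ass}
There is a heart in $\D$, and all hearts in $\D$ are finite.
\end{ass}

Fix a heart $\h_0$ with simples $S_1,\dots,S_n$ and put $G=S_1\oplus\dots\oplus S_n$. For $a<b$, let
\[
    X(a,b)=\{\sigma\in\Stab(\D)\mid G\in\cP_\sigma(a,b)\}.
\]
This set is open by Theorem~\ref{thm:B}. Write $V=\Hom(\K(\D),\RR)\cong\RR^n$.

First, we describe the only deformation, apart from rotation, that we will use.

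\begin{definition}
A form $u\in V$ is \emph{admissible} for $\sigma\in\Stab(\D)$ if $u(E)<0$ for all non-zero $E\in\cP_\sigma(1)$. On the heart of $\sigma$, the function $\im Z_\sigma$ is non-negative and vanishes exactly on $\cP_\sigma(1)$. So $u$ is admissible if and only if $u+\ii\im Z_\sigma$ is a stability function on that heart. In this case, let $\sigma*u$ be the stability condition with the same heart as $\sigma$ and with central charge $u+\ii\im Z_\sigma$.
\end{definition}

The admissible forms for $\sigma$ make up a convex set. It contains $\re Z_\sigma$, and $\sigma*\re Z_\sigma=\sigma$.

\begin{lemma}\label{lem:cont}
The pairs $(\sigma,u)$ with $u$ admissible for $\sigma$ form an open subset of $\Stab(\D)\times V$, on which $(\sigma,u)\mapsto\sigma*u$ is continuous.
\end{lemma}
\begin{proof}
Fix such a pair $(\sigma_0,u_0)$ and let $\h$ be the common heart of $\sigma_0$ and $\tau_0=\sigma_0*u_0$. By Theorem~\ref{thm:B}, there is a continuous map $(\sigma,u)\mapsto\tau$, defined near $(\sigma_0,u_0)$ and sending this point to $\tau_0$, such that $Z_\tau=u+\ii\im Z_\sigma$. It suffices to show that $\sigma$ and $\tau$ have the same heart for $(\sigma,u)$ close to $(\sigma_0,u_0)$, since then $u$ is admissible for $\sigma$ and $\sigma*u=\tau$.

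Choose $0<\varepsilon<1$ such that the finitely many simples of $\h$ lie in $\cP_\rho(\varepsilon,1+\varepsilon)$ for $\rho=\sigma_0,\tau_0$. This is an open condition, so we may assume that it also holds for $\rho=\sigma,\tau$. For either of these, \ref{H3} gives $\h=\cP_\rho(\varepsilon,1+\varepsilon]$. A non-zero object $E$ of this heart has phase at most $1$ if and only if $\im Z_\rho(E)\geq0$. Hence, by \ref{S1},
\[
    \cP_\rho(\varepsilon,1]=\{E\in\h\mid \im Z_\rho(E')\geq0\text{ for all subobjects $E'$ of $E$ in $\h$}\}.
\]
As $\im Z_\sigma=\im Z_\tau$, this category is the same for $\rho=\sigma$ and $\rho=\tau$. By \ref{S2}, so is its left orthogonal $\cP_\rho(1,1+\varepsilon]$ in $\h$. Therefore so is
\[
    \cP_\rho(0,1]=\big\langle\,\cP_\rho(\varepsilon,1],\ \cP_\rho(1,1+\varepsilon][-1]\,\big\rangle.\qedhere
\]
\end{proof}

Second, we squeeze the phases of $G$ for a single stability condition. This is the key step.

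\begin{lemma}\label{lem:key}
Let $k\geq1$ be an integer and $\sigma\in X(0,k+1)$. Then the set
\[
    C(\sigma)=\big\{u\in V\mid u\text{ is admissible for $\sigma$ and }\sigma*u\in X(\tfrac12,k+\tfrac12)\big\}
\]
is convex and non-empty.
\end{lemma}
\begin{proof}
Let $\h$ be the heart of $\sigma$. With respect to $\h$, the homology of $G$ lies in degrees $0,\dots,k$. Consider the top and bottom terms
\[
    A=\Ho{k}(G),\qquad B=\Ho{0}(G),
\]
either of which may be zero.

Let $u$ be admissible and $\tau=\sigma*u$. Since $\tau$ has heart $\h$, the HN-factors of $G$ for $\tau$ are those of the objects $\Ho{j}(G)[j]\in\cP_\tau(j,j+1]$. Only $j=0$ can contribute a phase $\leq\frac12$, and only $j=k$ can contribute a phase $\geq k+\frac12$. So $u\in C(\sigma)$ if and only if $B\in\cP_\tau(\frac12,1]$ and $A\in\cP_\tau(0,\frac12)$. By \ref{S1}, it follows that $C(\sigma)$ is cut out of $V$ by the linear inequalities
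\begin{equation}\label{eq:ineq}
\begin{cases}
    u(E)<0 & \text{if $0\neq E\in\cP_\sigma(1)$,}\\
    u(E)<0 & \text{if $E$ is a non-zero quotient of $B$ in $\h$,}\\
    u(E)>0 & \text{if $E$ is a non-zero subobject of $A$ in $\h$.}
\end{cases}
\end{equation}
Thus it is convex.

To solve \eqref{eq:ineq}, let $\cT=\{E\in\h\mid\Hom(E,A)=0\}$. This is closed under quotients and extensions, so it is part of a torsion pair $(\cT,\cF)$ in $\h$. We have:
\begin{enumerate}[label=\arabic*$^\circ$.]
\item $\cP_\sigma(1)\subset\cT$. Indeed, $\varphi^+_\sigma(G)<k+1$ implies $A\in\cP_\sigma(0,1)$.
\item $B$, and hence each quotient of $B$, lies in $\cT$. Indeed, $G\in\h_0$ and $k\geq1$, so \ref{H2} for $\h$ and \ref{H1} for $\h_0$ give
\[
    \Hom(B,A)\cong\Hom(G,G[-k])=0.
\]
\item $A$, and hence each subobject of $A$, lies in $\cF$. Indeed, $\Hom(\cT,A)=0$.
\end{enumerate}
The tilt $\h'=\langle\cF[1],\cT\rangle$ is finite by Assumption~\ref{ass}. Its length function is positive on the non-zero objects of $\cT$ and of $\cF[1]$, and hence negative on those of $\cF$. Therefore $u=-\ell_{\h'}$ satisfies \eqref{eq:ineq}.
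\end{proof}

Next, we do the same in families. Let $\mathbb{S}$ be a sphere of any dimension $d\geq0$.

\begin{proposition}\label{pp:squeeze}
Let $k\geq1$ be an integer. Any continuous map $f\colon\mathbb{S}\to X(0,k+1)$ is homotopic, in $\Stab(\D)$, to a map with image in $X(0,k)$.
\end{proposition}
\begin{proof}
For $u\in V$, let $O_u=\{x\in\mathbb{S}\mid u\in C(f(x))\}$. These sets are open by Lemma~\ref{lem:cont}, and they cover $\mathbb{S}$ by Lemma~\ref{lem:key}. Take a finite subcover $O_{u_1},\dots,O_{u_r}$ with a subordinate partition of unity $p_1,\dots,p_r$, and put $u(x)=\sum_j p_j(x)u_j$. Then $u(x)\in C(f(x))$ for all $x$, by convexity. Since the admissible forms for $f(x)$ also make up a convex set, we can define
\[
    f_t(x)=f(x)*\big((1-t)\re Z_{f(x)}+t\,u(x)\big),\qquad 0\leq t\leq1.
\]
By Lemma~\ref{lem:cont}, this is a homotopy from $f_0=f$ to a map $f_1$ with image in $X(\frac12,k+\frac12)$. Now rotate by $-\frac12$.
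\end{proof}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass}, $\Stab(\D)$ is non-empty and path connected, and all its homotopy groups are trivial. Hence it is contractible.
\end{theorem}
\begin{proof}
If $\sigma\in X(0,1)$, then $\im Z_\sigma(S_j)>0$ for all $j$, and $\sigma$ has heart $\h_0$ by \ref{H3}. Conversely, such a stability condition lies in $X(0,1)$, because the simples of its heart are semistable. By Proposition~\ref{pp:B}, the central charge therefore maps the open set $X(0,1)$ bijectively onto the non-empty convex set
\[
    \{Z\in\Hom(\K(\D),\CC)\mid\im Z(S_j)>0\text{ for }j=1,\dots,n\}.
\]
This bijection is a homeomorphism by Theorem~\ref{thm:B}, so $X(0,1)$ is contractible.

Let $f\colon\mathbb{S}\to\Stab(\D)$ be continuous. The functions $x\mapsto\varphi^\pm_{f(x)}(G)$ are bounded, as $\mathbb{S}$ is compact. After a rotation, $f$ thus has image in $X(0,m)$ for some integer $m\geq1$. Applying Proposition~\ref{pp:squeeze} for $k=m-1,\dots,1$, we deform $f$ into $X(0,1)$, and then to a constant map. The case $d=0$ gives path connectedness, and the cases $d\geq1$ give the triviality of $\pi_d$.

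Finally, a connected metrizable manifold has the homotopy type of a CW complex \cite{M}, so contractibility follows from Whitehead's theorem.
\end{proof}

\section{Simple connectedness of Stab(Q)}\label{sec:Q}
Let $Q$ be a Dynkin quiver. It remains to verify Assumption~\ref{ass} for $\D(Q)$. This is well known (cf.\ \cite{KV,QW}), and it has a direct proof.

\begin{lemma}\label{lem:finite}
Every heart $\h$ in $\D(Q)$ is finite.
\end{lemma}
\begin{proof}
By \ref{H1}, $\h$ contains at most one shift of any non-zero object. So by \S~\ref{sec:dynkin}, it has only finitely many indecomposables, and in particular finitely many simples. Let $M$ be the direct sum of these indecomposables.

Let $E'$ be a proper subobject of $E$ in $\h$. The identity of $E$ does not factor through $E'$, so the inclusion of some indecomposable summand of $E$ does not either. Hence the injection $\Hom(M,E')\to\Hom(M,E)$ is not surjective. Thus $\dim\Hom(M,-)$ increases strictly along any strictly increasing chain of subobjects, and each $E\in\h$ has length at most $\dim\Hom(M,E)$.
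\end{proof}

\begin{theorem}\label{thm:main}
For any Dynkin quiver $Q$, the space $\Stab(Q)$ is connected and simply connected. In fact, it is contractible.
\end{theorem}
\begin{proof}
The category $\D(Q)$ has the heart $\modd\kk Q$, so it satisfies Assumption~\ref{ass} by Lemma~\ref{lem:finite}. Apply Theorem~\ref{thm:general}.
\end{proof}

\section{Simple connectedness in the Calabi-Yau case}\label{sec:CY}
For $N\geq2$, let $\Gamma_NQ$ be the Calabi-Yau-$N$ Ginzburg dg algebra of a Dynkin quiver $Q$, also known as its derived $N$-preprojective algebra. Let $\D(\Gamma_NQ)$ be the derived category of dg modules with finite dimensional total cohomology. It has the canonical heart $\modd H^0(\Gamma_NQ)$. The role of Lemma~\ref{lem:finite} is played by the following algebraic result of Adachi-Mizuno-Yang.

\begin{theorem}[{\cite[Theorem~1.1(b) and Corollary~1.5(a),(b)]{AMY}}]\label{thm:AMY}
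The perfect derived category of $\Gamma_NQ$ has finite dimensional $\Hom$-spaces and contains $\D(\Gamma_NQ)$. Every heart in $\D(\Gamma_NQ)$ has a projective generator.
\end{theorem}

\begin{corollary}\label{cor:CY}
For any Dynkin quiver $Q$ and any $N\geq2$, the space $\Stab(\D(\Gamma_NQ))$ is contractible. In particular, it coincides with its principal component, and this component is simply connected.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:AMY} and Morita theory, each heart is equivalent to $\modd\End(P)$, where $P$ is a projective generator and $\End(P)$ is finite dimensional. So each heart is finite, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{remark}
In \cite{Q}, the Ginzburg algebra is completed, in each degree, with respect to path length. This does not change $\D(\Gamma_NQ)$. Give weight $2$ to the loops and weight $1$ to the other arrows of the Ginzburg quiver. The differential preserves weights, and completion replaces the sum over all weights by the product. Each $H^p(\Gamma_NQ)$ is finite dimensional by Theorem~\ref{thm:AMY}, so it involves only finitely many weights. Hence the map to the completion is a quasi-isomorphism.
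\end{remark}

\end{document}
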